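\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\G}{\mathbb G}
\newcommand{\B}{\mathbb B}
\newcommand{\I}{\mathbb I}
\newcommand{\FD}{\mathcal D}
\newcommand{\FE}{\mathcal E}
\newcommand{\Set}{\mathit{Set}}
\newcommand{\link}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Van Kampen Colimits and Path Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A colimit has the Van Kampen property if instances of the colimit object correspond, via pullback, to compatible families of instances of its components. K\"onig and Wolter showed that in a presheaf topos this happens exactly when any two elements of the diagram are connected by at most one proper mapping path. Their proof starts from a criterion for pushouts and transports it to coequalizers and then to general diagrams.

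We give a short direct proof for all presheaf topoi and all shape graphs, finite or not. The only obstruction to the Van Kampen property is a path upstairs that joins two elements of one fibre. A shortest such path lies over a proper closed path. Conversely, a single instance, which records each path as a word in a free group, turns every pair of different proper paths with the same ends into an obstruction.
\end{abstract}

\maketitle

\section{Introduction}

Van Kampen colimits are the colimits that interact with pullbacks as well as disjoint unions of sets do \cite{HS11}. In a presheaf topos, some pushouts and coequalizers have this property and others do not. K\"onig and Wolter \cite[Theorem~3.5]{KW18} found the exact dividing line for diagrams of any shape: a colimit is Van Kampen if and only if proper mapping paths in the diagram are unique. This paper gives a new proof of their theorem.

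\subsection{Motivation}

In model-driven software engineering, a model is an object $M$ of a category of graph-like structures, and an instance of $M$ is a morphism into $M$. Models are assembled by colimits and instances are restricted by pullbacks. The Van Kampen (VK) property guarantees that compatible instances of the parts can be assembled and recovered afterwards. Its definition quantifies over all instances. Path uniqueness refers to the given diagram only, and this makes the theorem useful.

The statement is elementary, but the proof in \cite{KW18} is indirect. It begins with a characterization of VK pushouts by domain cycles, a substantial result in its own right \cite{Lo10,WK15}. It then passes from pushouts to coequalizers, translates domain cycles into pairs of disjoint paths, and replaces a general diagram by a coequalizer of coproducts. Both the paths and the VK property have to be carried across this replacement, and the disjointness assumption has to be removed at the end. Several of these steps are left to a separate technical report.

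The \emph{contribution of this paper} is a proof that needs none of these steps. It works in the given diagram and treats all shapes at once. Call a path in a family of instances a \emph{twist} if it joins two different elements of the same fibre. The proof consists of three observations.
\begin{itemize}
\item The VK property says that no compatible family has a twist (Lemma~\ref{lem:descent}).
\item A shortest twist lies over a non-empty proper closed path (Lemma~\ref{lem:shortest}).
\item Two different proper paths with the same ends produce a twist in one explicit family (Lemma~\ref{lem:words}).
\end{itemize}
Beyond basic category theory, we use only the description of colimits and pullbacks of sets and the uniqueness of reduced words in a free group.

Sect.~\ref{sec:prelim} fixes notation, Sect.~\ref{sec:main} states the theorem, and Sect.~\ref{sec:proof} contains the complete proof. The remaining sections are not needed for it: Sect.~\ref{sec:counter} shows by an example why a more naive construction of twists fails, Sect.~\ref{sec:practice} derives a counting test for finite diagrams, and Sect.~\ref{sec:conc} concludes.

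\subsection{Related Work}

Van Kampen squares are the basis of adhesive categories \cite{LS05}, and general Van Kampen cocones are studied in \cite{HS11}. In higher topos theory the property is called descent, and it holds for all colimits \cite[Sect.~6.1.3]{Lurie}. From that viewpoint, one expects the obstruction in $\Set$ to be the loops of the homotopy colimit. Our proof follows this intuition but uses no homotopy theory.

The theorem, the notion of mapping path and the criterion for pushouts are due to L\"owe, K\"onig and Wolter \cite{Lo10,KWL12,WK15,KW18}. For pushouts, \cite{KWL12} also characterizes, by descent data, the instances that can be amalgamated, and it refutes the VK property in $\Set$ by intertwining two-element fibres along a cycle. The concluding section of \cite{KW18} speaks of twisting anomalies and proposes to investigate path lifting. We take both our terminology and our starting point from there.

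The closest later work known to us is by Almeida \cite[Proposition~A.6]{Alm26}. For a single cartesian transformation of set-valued diagrams, he determines when the squares into the colimits are pullbacks, using the groupoid generated by the category of elements. Lemma~\ref{lem:descent}(2) is a criterion of the same kind, phrased with paths, and we do not claim it as a new idea. For the characterization of VK colimits, Almeida refers to K\"onig and Wolter \cite[Remark~A.7]{Alm26}, and we know of no published proof other than theirs.

Unique path lifting and the triviality of coverings of trees are classical, see e.g.\ \cite{St83}. The instance in Lemma~\ref{lem:words} is the derived graph of a voltage graph \cite{GT87}, with every edge serving as its own voltage. What we add is the observation that this choice is natural in the sort, so that it defines an instance in every presheaf topos, and the resulting direct proof.

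\section{Preliminaries}\label{sec:prelim}

Throughout, $\B$ is a small category and $\G=\Set^\B$. Objects of $\B$ are called \emph{sorts} and its arrows \emph{operations}. For $A\in\G$, an operation $\beta:X\to Y$ and $a\in A(X)$, we abbreviate $A(\beta)(a)$ to $\beta a$. A morphism of $\G$ is a family of maps, one for each sort, that commutes with the operations. It is an isomorphism if all these maps are bijective. Limits and colimits in $\G$ are formed sort by sort.

A \emph{shape graph} $\I$ is a directed multigraph with a set $\I_0$ of vertices and a set $\I_1$ of edges. We allow loops, and both sets may be infinite. As in \cite{KW18}, a \emph{diagram} $\FD:\I\to\G$ consists of an object $\FD_i$ for each vertex $i$ and a morphism $\FD_d:\FD_i\to\FD_j$ for each edge $d:i\to j$, subject to no equations. A \emph{natural transformation} $\tau:\FE\Rightarrow\FD$ is a family of morphisms $\tau_i:\FE_i\to\FD_i$ with $\tau_j\circ\FE_d=\FD_d\circ\tau_i$ for all $d:i\to j$. A \emph{cocone} is a natural transformation $\kappa:\FD\Rightarrow\Delta S$ into a constant diagram.

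An \emph{element of $\FD$ of sort $X$} is an element of the disjoint union of the sets $\FD_i(X)$, $i\in\I_0$. Each element thus determines its index, and we write $\tau(e)$ and $\kappa(y)$ without subscripts. The set $\tau^{-1}(y)$ is the \emph{fibre} over $y$.

We use the following textbook facts \cite{ML98,LyS77}.
\begin{itemize}
\item[(F1)] If $\kappa:\FD\Rightarrow\Delta S$ is a colimit, then $\kappa$ maps the elements of $\FD$ of sort $X$ onto $S(X)$. The kernel of this map is the equivalence relation generated by the pairs $(y,\FD_d(y))$.
\item[(F2)] The naturality square of $\tau:\FE\Rightarrow\FD$ at $d:i\to j$ is a pullback if and only if $\FE_d$ restricts to a bijection $\tau^{-1}(y)\to\tau^{-1}(\FD_d(y))$ for all sorts $X$ and all $y\in\FD_i(X)$.
\item[(F3)] A functor is an equivalence if and only if it is full, faithful and essentially surjective.
\item[(F4)] Call a word in generators and their inverses \emph{reduced} if no letter stands next to its inverse. Different reduced words represent different elements of the free group.
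\end{itemize}

\section{The Van Kampen Property and Path Uniqueness}\label{sec:main}

This section recalls the two notions that the theorem relates. From now on we fix a diagram $\FD:\I\to\G$ and a colimiting cocone $\kappa:\FD\Rightarrow\Delta S$.

\subsection{Van Kampen Cocones}

\begin{defi}[Cartesian Transformation]
A natural transformation $\tau:\FE\Rightarrow\FD$ is \emph{cartesian} if each of its naturality squares is a pullback. These transformations are the objects of the category $\G^\I\Downarrow\FD$. A morphism from $\tau$ to $\tau':\FE'\Rightarrow\FD$ is a natural transformation $g:\FE\Rightarrow\FE'$ with $\tau'\circ g=\tau$.
\end{defi}

Pulling back along the morphisms $\kappa_i$ defines a functor
\[
\kappa^\ast:\G\downarrow S\to\G^\I\Downarrow\FD .
\]
The choice of pullbacks affects it only up to natural isomorphism, so we take the usual one. For $\sigma:K\to S$, the domain of $\kappa^\ast(\sigma)$ is then the diagram $\FE$ given by
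\begin{equation}\label{eq:pb}
\FE_i(X)=\{(y,k)\in\FD_i(X)\times K(X)\mid\kappa(y)=\sigma(k)\},\qquad \FE_d(y,k)=(\FD_d(y),k),
\end{equation}
and $\kappa^\ast(\sigma)$ is the first projection. A morphism $f$ over $S$ is sent to $(y,k)\mapsto(y,f(k))$.

\begin{defi}[Van Kampen Cocone, \cite{HS11}]
The cocone $\kappa$ is \emph{Van Kampen} if $\kappa^\ast$ is an equivalence of categories.
\end{defi}

\subsection{Mapping Paths}

The next definition is that of \cite{KW18}. We only add the word ``link'' for a class of weakly equal segments.

\begin{defi}[Mapping Path]
Let $X$ be a sort.
\begin{itemize}
\item A \emph{link} of sort $X$ is a pair $\link dy$ of an edge $d:i\to j$ and an element $y\in\FD_i(X)$. It has two \emph{segments}, the forward segment $(y,d,\FD_d(y))$ and the backward segment $(\FD_d(y),d^{op},y)$. Here $d^{op}$ is a new symbol. Each of the two segments is the \emph{reverse} of the other.
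\item A \emph{(mapping) path} of sort $X$ from $y_0$ to $y_n$ is a sequence of $n\ge0$ segments
\[
[(y_0,\delta_0,y_1),(y_1,\delta_1,y_2),\dots,(y_{n-1},\delta_{n-1},y_n)].
\]
It is \emph{closed} if $y_0=y_n$. The empty path leads from each element to itself. Paths are equal if they are equal as sequences.
\item A path is \emph{proper} if it uses no link twice, in either direction.
\end{itemize}
\end{defi}

Paths can be reversed and concatenated. Hence (F1) says that $\kappa(z)=\kappa(z')$ if and only if there is a path from $z$ to $z'$.

\begin{exa}[cf.\ \cite{KW18}]\label{ex:small}
Let $\G=\Set$.
\begin{enumerate}
\item Let $\I$ consist of one loop $d$, and let $\FD_d$ be the identity of $\{\ast\}$. Both $[\,]$ and $[(\ast,d,\ast)]$ are proper paths from $\ast$ to $\ast$.
\item In the span $\{a\}\xleftarrow{d}\{x,y\}\xrightarrow{d'}\{b\}$ there are two proper paths from $a$ to $b$, namely $[(a,d^{op},x),(x,d',b)]$ and $[(a,d^{op},y),(y,d',b)]$. If $y$ is removed, proper paths become unique.
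\end{enumerate}
\end{exa}

We can now state the result. The equivalence of (1) and (2) is the main theorem of \cite{KW18}. Condition (3) is an intermediate step of our proof.

\begin{thm}[Path Uniqueness]\label{thm:main}
Let $\G=\Set^\B$, let $\FD:\I\to\G$ be a diagram, and let $\kappa:\FD\Rightarrow\Delta S$ be a colimiting cocone. The following are equivalent.
\begin{enumerate}
\item The cocone $\kappa$ is Van Kampen.
\item For all $X\in\B$, $i,j\in\I_0$, $z\in\FD_i(X)$ and $z'\in\FD_j(X)$, there is at most one proper mapping path from $z$ to $z'$.
\item Every proper closed mapping path in $\FD$ is empty.
\end{enumerate}
\end{thm}

\section{The Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first express the VK property in terms of twists. We then pass from twists to paths in $\FD$, and back.

\subsection{Path Lifting and Twists}

A natural transformation $\tau:\FE\Rightarrow\FD$ sends each segment $(e,\delta,e')$ of $\FE$ to the segment $(\tau(e),\delta,\tau(e'))$ of $\FD$, and hence paths to paths. A path that is sent to $P$ is a \emph{lift} of $P$.

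\begin{fact}[Unique Lifting]\label{fact:lift}
Let $\tau:\FE\Rightarrow\FD$ be cartesian, let $P$ be a path in $\FD$ starting at $y$, and let $e\in\tau^{-1}(y)$. Then $P$ has exactly one lift starting at $e$.
\end{fact}

\begin{proof}
It suffices to lift one segment. The lift of $(y,d,y')$ is $(e,d,\FE_d(e))$. The lift of $(y,d^{op},y')$ is $(e,d^{op},e')$, where $e'$ is the element of $\tau^{-1}(y')$ with $\FE_d(e')=e$. This element exists and is unique by (F2).
\end{proof}

\begin{defi}[Twist]
A \emph{twist} of $\tau:\FE\Rightarrow\FD$ is a path in $\FE$ from an element $e$ to an element $e'\neq e$ with $\tau(e)=\tau(e')$.
\end{defi}

\begin{lem}[VK Means No Twists]\label{lem:descent}\leavevmode
\begin{enumerate}
\item The functor $\kappa^\ast$ is full and faithful.
\item A cartesian $\tau:\FE\Rightarrow\FD$ is isomorphic to some $\kappa^\ast(\sigma)$ if and only if it has no twist.
\end{enumerate}
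Hence, by \textup{(F3)}, $\kappa$ is Van Kampen if and only if no cartesian transformation into $\FD$ has a twist.
\end{lem}

\begin{proof}
(1) A morphism $g:\kappa^\ast(\sigma)\to\kappa^\ast(\sigma')$ has the form $(y,k)\mapsto(y,h(y,k))$, and its naturality means $h(y,k)=h(\FD_d(y),k)$. For fixed $k$, the elements $y$ with $\kappa(y)=\sigma(k)$ form one non-empty equivalence class of the relation in (F1). So $h(y,k)=f(k)$ for a unique family of maps $f$. Choosing any such $y$, we get
\[
\sigma'(f(k))=\kappa(y)=\sigma(k),\qquad f(\beta k)=h(\beta y,\beta k)=\beta h(y,k)=\beta f(k).
\]
Thus $f$ is a morphism over $S$, and it is the only one with $\kappa^\ast(f)=g$.

(2) In \eqref{eq:pb} the coordinate $k$ is constant along paths. Hence $\kappa^\ast(\sigma)$ has no twist, and neither has any transformation isomorphic to it.

Conversely, suppose $\tau$ has no twist. Let $\lambda:\FE\Rightarrow\Delta K$ be a colimit, and let $\sigma:K\to S$ be the morphism with $\sigma(\lambda(e))=\kappa(\tau(e))$. Then
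\[
\eta(e)=(\tau(e),\lambda(e))
\]
defines a morphism $\eta:\tau\to\kappa^\ast(\sigma)$. If $\eta(e)=\eta(e')$, then $e$ and $e'$ lie in one fibre and are joined by a path, so $e=e'$. For surjectivity, take $(y,k)$ with $\kappa(y)=\sigma(k)$, and write $k=\lambda(e)$. Since $\kappa(\tau(e))=\kappa(y)$, there is a path from $\tau(e)$ to $y$. Its lift starting at $e$ ends at an element $e'$ with $\eta(e')=(y,k)$. So $\eta$ is an isomorphism.
\end{proof}

\subsection{From Twists to Closed Paths}

\begin{lem}[Shortest Twist]\label{lem:shortest}
If a cartesian $\tau:\FE\Rightarrow\FD$ has a twist, then $\FD$ has a non-empty proper closed path.
\end{lem}

\begin{proof}
Take a twist of minimal length $n$, with successive elements $e_0,\dots,e_n$, and put $y_a=\tau(e_a)$. Since $e_0\ne e_n$ and $y_0=y_n$, its image $P$ is non-empty and closed. We show that $P$ is proper.

The elements $y_0,\dots,y_{n-1}$ are pairwise different. For suppose $y_a=y_b$ with $a<b<n$. If $e_a\neq e_b$, the part between $e_a$ and $e_b$ is a shorter twist. If $e_a=e_b$, deleting that part leaves a shorter twist.

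Now suppose that the segments of $P$ at positions $a<b<n$ belong to the same link. They are not equal, because $y_a\ne y_b$. So the second is the reverse of the first, which gives $y_b=y_{a+1}$ and hence $b=a+1$. By uniqueness of lifts, the twist then also retraces its step, so $e_{a+2}=e_a$. Deleting these two segments leaves a shorter twist, a contradiction.
\end{proof}

\subsection{From Ambiguous Paths to Twists}

For the opposite direction we build an instance whose elements remember the path along which they were moved.

\begin{lem}[The Word Instance]\label{lem:words}
If $\FD$ has two different proper paths from $z$ to $z'$, then some cartesian $\tau:\FE\Rightarrow\FD$ has a twist.
\end{lem}

\begin{proof}
Let $F(X)$ be the free group on the links of sort $X$. An operation $\beta:X\to Y$ acts as the homomorphism $F(X)\to F(Y)$ with $\link dy\mapsto\link d{\beta y}$. This makes $F$ an object of $\G$. Define
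\[
\FE_i=\FD_i\times F,\qquad \FE_d(y,w)=\bigl(\FD_d(y),\,w\cdot\link dy\bigr),\qquad \tau(y,w)=y .
\]
Each $\FE_d$ is a morphism of $\G$, because
\[
\beta\,\FE_d(y,w)=\bigl(\FD_d(\beta y),\,(\beta w)\cdot\link d{\beta y}\bigr)=\FE_d(\beta y,\beta w).
\]
The projection $\tau$ is natural. It is cartesian by (F2), since right multiplication by $\link dy$ is a bijection.

Spell a path $P$ as a word $w(P)$, writing $\link dy$ for the forward segment of that link and $\link dy^{-1}$ for its backward segment. By the definition of $\FE_d$, if $P$ leads from $z$ to $z'$, then its lift starting at $(z,1)$ ends at $(z',w(P))$.

Different paths are spelled as different words, and proper paths as reduced words. So, by (F4), the lifts of two different proper paths from $z$ to $z'$, both started at $(z,1)$, end at different elements of the fibre over $z'$. The reverse of one lift followed by the other is a twist.
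\end{proof}

\subsection{Combining the Lemmas}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)$\Rightarrow$(2). By Lemma~\ref{lem:descent}, no cartesian transformation has a twist. By Lemma~\ref{lem:words}, proper paths are therefore unique.

(2)$\Rightarrow$(3). The empty path is a proper path from $z$ to $z$, so it is the only one.

(3)$\Rightarrow$(1). By Lemma~\ref{lem:shortest}, no cartesian transformation has a twist. By Lemma~\ref{lem:descent}, $\kappa$ is Van Kampen.
\end{proof}

\section{A Counterexample to Twisting in One Sort}\label{sec:counter}

In $\Set$, the free group in Lemma~\ref{lem:words} can be avoided. Take two copies of $\FD$ and exchange them along one link of a proper closed path. With several sorts this recipe can fail, because the operations tie the links together.

\begin{exa}
Let $\G$ be the category of directed multigraphs, with sorts $E$ (edges) and $V$ (vertices). Read the span of Example~\ref{ex:small}(2) as a span of one-vertex graphs, with loops $a$, $x$, $y$ and $b$. Proper paths are unique in sort $V$ but not in sort $E$. Take two disjoint copies of each graph. No graph morphism over $\FD_{d'}$ exchanges the copies along $\link{d'}y$ while preserving them along $\link{d'}x$, since $x$ and $y$ share their vertex.

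In the word instance, the two paths from $a$ to $b$ are spelled
\[
\link dx^{-1}\link{d'}x\qquad\text{and}\qquad\link dy^{-1}\link{d'}y .
\]
These are different elements of $F(E)$ with the same image in $F(V)$. The two lifts thus end in different loops at the same vertex.
\end{exa}

Giving every link its own generator removes the need to choose a link, and for this reason the construction commutes with all operations.

\section{A Practical Test}\label{sec:practice}

Condition (3) says that, in each sort, the elements and links of $\FD$ form a forest. K\"onig and Wolter check the VK property while the colimit is being computed \cite{KW18}. The usual edge count for forests gives a numerical form of such a check.

\begin{cor}[Counting Test]
Suppose that $\I$ and all sets $\FD_i(X)$ are finite. Then $\kappa$ is Van Kampen if and only if, for every sort $X$,
\[
|S(X)|=\sum_{i\in\I_0}|\FD_i(X)|-\sum_{(d:i\to j)\in\I_1}|\FD_i(X)| .
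\]
\end{cor}

\begin{proof}
The two sums count the elements and the links of sort $X$. Compute $S(X)$ by starting with singleton classes and merging the classes of the two ends of each link in turn. Call a link \emph{redundant} if its ends are already in one class when it is processed. Every other link lowers the number of classes by one. So the equation holds if and only if no link is redundant.

The ends of a redundant link are joined by a path of earlier links. A shortest such path is proper, and the redundant link completes it to a non-empty proper closed path. Conversely, among the links of a non-empty proper closed path, the one processed last is redundant. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conc}

We have proved the theorem of K\"onig and Wolter in full generality by lifting paths in the given diagram. The proof also shows that the quantifier over all instances in the VK property can be replaced by one instance. The word instance depends only on $\FD$, and $\kappa$ is Van Kampen exactly when this instance has no twist.

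Two features of the setting were used. The shape is a graph, so the morphisms $\FE_d$ of the word instance need not satisfy any equations. Colimits are formed sortwise, so identified elements are joined by an actual path. For diagrams with prescribed equations, the free groups would have to be replaced by suitable quotients. In a topos of sheaves, paths exist only locally. It would be interesting to see how much of the argument remains elementary in these two situations.

\end{document}
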